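\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\CC}{\mathbb{C}}
\def\HH{\hbox{${\mathcal H}$\kern-5.2pt${\mathcal H}$}}

\begin{document}
\title[A short proof of the Etingof--Freund--Ma theorem]
{A short proof of the Etingof--Freund--Ma theorem on the degenerate
double affine Hecke algebra of type $BC_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Degenerate affine Hecke algebras (dAHA) go back to Drinfeld \cite{Dri} and
Lusztig \cite{Lus}, and degenerate double affine Hecke algebras (dDAHA) to
Cherednik (see \cite{Ch}). In type $A$ both have representations of
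Lie-theoretic origin. If $M$ is a $\mathfrak{gl}_N$-module and $V=\CC^N$,
then the dAHA acts on $M\otimes V^{\otimes n}$ (\cite{AS}; see
\cite[Section 1.1]{KN} for the earlier history, which starts with Cherednik).
If $M$ is a $\mathcal D$-module on $SL_N$, then the dDAHA acts on a space of
invariants in this tensor product \cite{CEE}.

Etingof, Freund and Ma \cite{EFM} found the counterpart in type $BC_n$. Let
$G=GL_N$ and $K=GL_p\times GL_q$, where $p+q=N$. Their main theorem attaches
to every twisted $\mathcal D$-module $M$ on $G/K$ an action of the dDAHA of
type $BC_n$, with explicit parameters, on a space $F^\lambda_{n,p,\mu}(M)$ of
semi-invariants in $M\otimes V^{\otimes n}$. Their proof first rewrites the
algebra in Drinfeld's noncommuting generators, which takes a long computation
in the group algebra of the Weyl group. It then checks the new relations in
seven further lemmas. A second route is due to Jordan and Ma \cite{JM}, who
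quantize the construction by means of quantum symmetric pairs and quantum
$\mathcal D$-modules, and recover it in the quasi-classical limit.

In this paper we show that the theorem follows from two anticommutation
relations. We keep the commuting generators $y_i$ and let them act by the
type $A$ operators of \cite{AS}, up to a sign and a shift. We write the
generator $X_i$ as a product $Z_i\gamma_i$ of two involutions. Here
$\gamma_i$ and $Z_i$ are the matrices $J=\operatorname{diag}(I_p,-I_q)$ and
$AJA^{-1}$, $A\in G$, acting in the $i$-th copy of $V$. The two relations are
\[
\gamma_ny_n+y_n\gamma_n=k_2+k_3,\qquad Z_1y_1+y_1Z_1=tZ_1-k_2 .
\]
They hold for the same reason: anticommuting a matrix with $J$ sees only its
block diagonal part, and this part is prescribed by a character of
$\operatorname{Lie}K$. In the first relation the character comes from
semi-invariance, and in the second from the twist. Each relation takes a few
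lines to prove, and the cross relations of the dDAHA then follow by expanding
$[y_j,Z_i\gamma_i]$. No second presentation of the algebra is needed, and no
result of the papers cited above is used.

Several ingredients are not new. The operators of \cite{AS} were applied to
the dAHA of real classical groups by Ciubotaru and Trapa \cite{CT}. The
formula for $y_1$ used below, including its constant term, arises as a
quasi-classical limit in \cite[Proposition 10.13]{JM}; Zhao \cite{Z} records
it and compares it with the formula of \cite{EFM}. The element $X_1\gamma_1$
is the affine simple reflection in Cherednik's Coxeter-type presentation of
the dDAHA, and quadratic relations at the two ends of the affine Dynkin
diagram also underlie the quantum construction of \cite{JM}. Trading left
translations for right ones on twisted functions is a device of \cite{EFM}.
Our contribution is the direct proof of the second relation
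(Lemma \ref{left}) and the short deduction of the whole theorem from the two
relations.

Section 2 fixes the definitions. Section 3 treats the dAHA, and Section 4
proves the main theorem. Section 5 is not needed for the proof. There we read
off the relations among Drinfeld's generators, and show that the exactness
assertion requires a semisimple action of $\operatorname{Lie}K$.

\section{Definitions and notations}

\subsection{Type $BC_n$ dAHA and dDAHA}

We use the definitions of \cite[Section 3.1]{EFM}, and write $\{a,b\}=ab+ba$.
Let $W=\mathfrak S_n\ltimes(\mathbb Z/2\mathbb Z)^n$, with transpositions
$S_{ij}$, $S_i=S_{i,i+1}$, and sign changes $\gamma_i$.

The dAHA $\mathcal H(\kappa_1,\kappa_2)$ is generated by $\CC W$ and commuting
elements $y_1,\dots,y_n$, subject to
\begin{align}
S_iy_i-y_{i+1}S_i&=\kappa_1, & [S_i,y_j]&=0\quad (j\ne i,i+1),\label{H1}\\
\{\gamma_n,y_n\}&=\kappa_2, & [\gamma_n,y_j]&=0\quad (j\neq n).\label{H2}
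\end{align}
The dDAHA $\HH(t,k_1,k_2,k_3)$ is obtained from $\mathcal H(k_1,k_2+k_3)$ by
adjoining commuting invertible elements $X_1,\dots,X_n$ with the relations
\begin{equation}\label{D1}
\begin{aligned}
S_iX_i&=X_{i+1}S_i, &\quad [S_i,X_j]&=0\quad(j\ne i,i+1),\\
\gamma_nX_n&=X_n^{-1}\gamma_n, &\quad [\gamma_n,X_j]&=0\quad(j\ne n),
\end{aligned}
\end{equation}
\begin{equation}\label{D2}
\begin{aligned}
{}[y_j,X_i]&=k_1X_iS_{ij}-k_1X_iS_{ij}\gamma_i\gamma_j\qquad(i<j),\\
[y_i,X_j]&=k_1X_iS_{ij}-k_1X_jS_{ij}\gamma_i\gamma_j\qquad(i<j),
\end{aligned}
\end{equation}
\begin{equation}\label{D3}
\begin{aligned}
{}[y_i,X_i]={}&tX_i-k_2\gamma_i-(k_2+k_3)X_i\gamma_i\\
&-k_1\Bigl(\sum_{k<i}S_{ik}X_i+\sum_{k>i}X_iS_{ik}
+\sum_{k\ne i}X_iS_{ik}\gamma_i\gamma_k\Bigr).
\end{aligned}
\end{equation}
In either algebra the $y_i$ may be replaced, as generators, by Drinfeld's
elements
\begin{equation}\label{shift}
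\tilde y_i=y_i-\frac{\kappa_2}{2}\gamma_i
+\frac{\kappa_1}{2}\Bigl(\sum_{k<i}S_{ik}-\sum_{k>i}S_{ik}
-\sum_{k\ne i}S_{ik}\gamma_i\gamma_k\Bigr).
\end{equation}

\subsection{Notations}

Let $\g=\mathfrak{gl}_N$ and $\kk=\mathfrak{gl}_p\oplus\mathfrak{gl}_q$ be the
Lie algebras of $G$ and $K$, and put $\kk_0=\kk\cap\mathfrak{sl}_N$. The
matrix units are $E_{rs}$ and the identity matrix is $I$. We write $r\sim s$
if $E_{rs}\in\kk$. Thus
\begin{equation}\label{block}
\{J,E_{rs}\}=2JE_{rs}\ \text{ if } r\sim s,\qquad
\{J,E_{rs}\}=0\ \text{ if } r\not\sim s.
\end{equation}
Let $\chi$ be the character $(x_1,x_2)\mapsto q\tr x_1-p\tr x_2$ of $\kk$.
Then $\chi(I)=0$, and comparing diagonal entries gives
\begin{equation}\label{sums}
2\sum_{r\sim s}\chi(E_{rs})E_{sr}=q-p+NJ,\qquad
2\sum_{r\sim s}E_{sr}E_{rs}=N+(p-q)J .
\end{equation}

Let $M$ be a $\g$-module. For a matrix $B$, we denote by $(B)_i$ its action
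in the $i$-th copy of $V$ in $M\otimes V^{\otimes n}$. The group $W$ acts on
this space: $S_{ij}$ swaps two copies of $V$, and $\gamma_i=(J)_i$. For
$x\in\g$, let $\Delta_m(x)$ be the diagonal action of $x$ on $M$ and the
first $m$ copies of $V$. For $\mu\in\CC$ put
\[
F_{n,p,\mu}(M)=\{v\in M\otimes V^{\otimes n}:\
\Delta_n(x)v=\mu\chi(x)v\ \text{ for all } x\in\kk_0\}.
\]
Any operator commuting with $\Delta_n(\kk)$ preserves this subspace. In
particular, $W$ does.

We call $M$ a \emph{Harish-Chandra module} if it is a sum of finite
dimensional irreducible $\kk$-modules.

\section{Construction of the functor $F_{n,p,\mu}$}

\subsection{The affine theorem}

Put $\kappa=p-q-\mu N$.

\begin{theorem}[{\cite[Theorem 4.3]{EFM}}]\label{affi}
For every $\g$-module $M$, the action of $W$ on $F_{n,p,\mu}(M)$ extends to an
action of $\mathcal H(1,\kappa)$ in which
\begin{equation}\label{ytilde}
\tilde y_i=-\sum_{r\not\sim s}E_{rs}\otimes(E_{sr})_i .
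\end{equation}
The resulting functor $F_{n,p,\mu}$ is exact on Harish-Chandra modules.
\end{theorem}

\subsection{Proof of Theorem \ref{affi}}

Define operators on $M\otimes V^{\otimes n}$ by
\[
c=\frac{\Delta_n(I)}{N}+\frac{\mu(q-p)-N}{2},\qquad
u_i=c-\sum_{r,s}E_{rs}\otimes(E_{sr})_i,\qquad
y_i=u_i-\sum_{k<i}S_{ik}.
\]
The operator $c$ commutes with everything we consider. The tensor
$\sum_{r,s} E_{rs}\otimes E_{sr}$ is $\g$-invariant, so $u_i$ and $y_i$ commute
with $\g$. This tensor acts on $V\otimes V$ as the flip, so
\begin{equation}\label{casimir}
c-y_j=\sum_{r,s}\Delta_{j-1}(E_{rs})\,(E_{sr})_j .
\end{equation}
Consequently,
\begin{equation}\label{central}
\text{$y_j$ commutes with every $\g$-endomorphism of $M\otimes V^{\otimes(j-1)}$.}
\end{equation}
In particular $[y_i,y_j]=0$ for $i<j$. Since $\mathfrak S_n$ permutes the
$u_i$, we have $S_iy_iS_i=y_{i+1}+S_i$ and $[S_i,y_j]=0$ for $j\ne i,i+1$,
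which is \eqref{H1}. For $j<n$ the operator $y_j$ does not involve the last
copy of $V$, so it commutes with $\gamma_n$. One relation remains.

\begin{lemma}\label{right}
On $F_{n,p,\mu}(M)$ we have $\{\gamma_n,y_n\}=\kappa$.
\end{lemma}

\begin{proof}
By \eqref{casimir} and \eqref{block},
\[
\{\gamma_n,c-y_n\}
=2\gamma_n\sum_{r\sim s}(E_{sr})_n\bigl(\Delta_n(E_{rs})-(E_{rs})_n\bigr).
\]
As $\chi(I)=0$, an element $x\in\kk$ acts on $F_{n,p,\mu}(M)$ by
$\mu\chi(x)+\tr(x)\Delta_n(I)/N$. So by \eqref{sums} the right hand side acts
there by
\[
\gamma_n\Bigl(\mu(q-p+N\gamma_n)+\frac{2\Delta_n(I)}{N}-N-(p-q)\gamma_n\Bigr)
=2c\gamma_n-\kappa. \qedhere
\]
\end{proof}

Thus $\mathcal H(1,\kappa)$ acts on $F_{n,p,\mu}(M)$, functorially in $M$. Let
us see how its elements $\tilde y_i$ act. Conjugating Lemma \ref{right} by
$S_{in}$ gives, on $F_{n,p,\mu}(M)$,
\begin{equation}\label{righti}
\{\gamma_i,u_i\}=\kappa+\sum_{k\ne i}\{\gamma_i,S_{ik}\}.
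\end{equation}
In other words, the part of $u_i$ that is even under conjugation by
$\gamma_i$ equals
\begin{equation}\label{even}
u_i^+=\frac{\kappa}{2}\gamma_i
+\frac12\sum_{k\ne i}S_{ik}(1+\gamma_i\gamma_k).
\end{equation}
Substituting $y_i=u_i-\sum_{k<i}S_{ik}$ into \eqref{shift}, we get
$\tilde y_i=u_i-u_i^+$. So $\tilde y_i$ acts by the odd part of $u_i$, which
is the operator \eqref{ytilde}.

Finally, a short exact sequence of Harish-Chandra modules splits over $\kk$,
and the vector space $F_{n,p,\mu}(M)$ is an additive functor of the
$\kk$-module $M$. This proves exactness. \qed

\section{Construction of the functor $F^\lambda_{n,p,\mu}$}

\subsection{The main theorem}

For $x\in\g$ and a function $f$ on an open subset of $G$, put
\[
(L_xf)(A)=\frac{d}{d\tau}\Big|_{\tau=0}f(e^{\tau x}A),\qquad
(R_xf)(A)=\frac{d}{d\tau}\Big|_{\tau=0}f(Ae^{\tau x}),
\]
and $L_{rs}=L_{E_{rs}}$. Fix $\lambda\in\CC$. A local analytic function $f$ is
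\emph{twisted} if $R_xf=\lambda\chi(x)f$ for all $x\in\kk$. Let
$\mathcal D^\lambda$ be the algebra of $\lambda\chi$-twisted differential
operators on the affine variety $G/K$. It acts faithfully on twisted
functions, and it contains the regular functions on $G/K$ and the operators
$L_x$.

Since $[L_x,L_{x'}]=-L_{[x,x']}$, a $\mathcal D^\lambda$-module $M$ is a
$\g$-module through $x\mapsto-L_x$. We set
$F^\lambda_{n,p,\mu}(M)=F_{n,p,\mu}(M)$. We call $M$ \emph{$K$-monodromic} if
it is a Harish-Chandra module for this action; see Section \ref{monodromic}
about this convention.

\begin{theorem}[{\cite[Theorem 5.1]{EFM}}]\label{daffi}
Let
\[
t=\frac{2n}{N}+(\lambda+\mu)(q-p),\quad k_1=1,\quad
k_2=p-q-\lambda N,\quad k_3=(\lambda-\mu)N .
\]
For every $\mathcal D^\lambda$-module $M$, the action of $W$ on
$F^\lambda_{n,p,\mu}(M)$ extends to an action of $\HH(t,k_1,k_2,k_3)$ in which
\[
X_i=\sum_{r,s}(AJA^{-1}J)_{rs}\otimes(E_{rs})_i,\qquad
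\tilde y_i=\sum_{r\not\sim s}L_{rs}\otimes(E_{sr})_i .
\]
The resulting functor $F^\lambda_{n,p,\mu}$ is exact on $K$-monodromic modules.
\end{theorem}

\subsection{Proof of Theorem \ref{daffi}}

Since $k_2+k_3=\kappa$, Theorem \ref{affi} provides the action of
$\mathcal H(k_1,k_2+k_3)$, the formula for $\tilde y_i$, and exactness. We
have to check that the operators $X_i$ preserve $F^\lambda_{n,p,\mu}(M)$,
commute, are invertible, and satisfy \eqref{D1}--\eqref{D3}. Note that
$L_I=R_I=\lambda\chi(I)=0$ in $\mathcal D^\lambda$. Hence $\Delta_n(I)=n$ and
$2c=2n/N+\mu(q-p)-N$.

Let $Z=AJA^{-1}$, a matrix of functions on $G/K$, and let
$Z_i=\sum_{r,s}Z_{rs}\otimes(E_{rs})_i$. Then
\[
X_i=Z_i\gamma_i .
\]
We have $L_x(Z)=[x,Z]$, which says that $Z$ is a $\g$-endomorphism of
$M\otimes V$. So $Z_i$ and $X_i$ preserve $F^\lambda_{n,p,\mu}(M)$. The $Z_i$
are commuting involutions, $\mathfrak S_n$ permutes them, and $Z_i$ commutes
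with $\gamma_j$ for $j\ne i$. Therefore the $X_i$ commute, have inverses
$\gamma_iZ_i$, and satisfy \eqref{D1}.

\begin{lemma}\label{left}
On $M\otimes V^{\otimes n}$ we have $\{Z_i,u_i\}=tZ_i-k_2$.
\end{lemma}

\begin{proof}
The operator $u_i-c$ is given by
$\mathbf L=\sum_{r,s}L_{rs}\otimes E_{sr}\in\mathcal D^\lambda\otimes\End V$.
We compute $\{Z,\mathbf L\}$ by applying its entries to a twisted function
$f$. The matrix $B=\mathbf Lf$ satisfies $\tr(xB)=L_xf$ for all $x\in\g$. So
at a point $A$, for $x\in\kk$,
\[
\tr(xA^{-1}BA)=(L_{AxA^{-1}}f)(A)=(R_xf)(A)=\lambda\chi(x)f(A).
\]
By \eqref{block} and \eqref{sums}, this gives
$\{J,A^{-1}BA\}=\lambda((q-p)J+N)f$. Conjugating by $A$, we obtain
\[
ZB+BZ=\lambda\bigl((q-p)Z+N\bigr)f .
\]
By the Leibniz rule,
\[
\mathbf L(Zf)=BZ+f\sum_{r,s}E_{sr}[E_{rs},Z]=BZ+(NZ-\tr Z)f,
\]
and $\tr Z=p-q$. Hence
$\{Z,\mathbf L\}=(\lambda(q-p)+N)Z+\lambda N-p+q$. Adding $2cZ$ to both sides
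gives the lemma.
\end{proof}

Let $i<j$. By \eqref{central} we have $[y_j,Z_i]=0$, that is,
\begin{equation}\label{uZ}
[u_j,Z_i]=[S_{ij},Z_i].
\end{equation}
Conjugation by $S_{ij}$ shows that \eqref{uZ} also holds with $i$ and $j$
interchanged, so $[y_i,Z_j]=[S_{ij},Z_j]$. From the definition of the
operators $y$ we also have $[y_j,\gamma_i]=[\gamma_i,S_{ij}]$ and
$[y_i,\gamma_j]=0$. Therefore
\begin{align*}
[y_j,X_i]&=Z_i[\gamma_i,S_{ij}]=X_iS_{ij}-Z_iS_{ij}\gamma_i,\\
[y_i,X_j]&=[S_{ij},Z_j]\gamma_j=X_iS_{ij}-Z_jS_{ij}\gamma_j .
\end{align*}
Next, by Lemma \ref{left} and \eqref{righti}, on $F^\lambda_{n,p,\mu}(M)$ we
have
\begin{align*}
[y_i,X_i]&=\{y_i,Z_i\}\gamma_i-Z_i\{y_i,\gamma_i\}\\
&=\Bigl(tZ_i-k_2-\sum_{k<i}\{S_{ik},Z_i\}\Bigr)\gamma_i
-Z_i\Bigl(\kappa+\sum_{k>i}\{S_{ik},\gamma_i\}\Bigr)\\
&=tX_i-k_2\gamma_i-\kappa X_i\gamma_i-\sum_{k<i}S_{ik}X_i-\sum_{k>i}X_iS_{ik}
-\sum_{k\ne i}Z_iS_{ik}\gamma_i .
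\end{align*}
Since $Z_iS_{ik}\gamma_i=X_iS_{ik}\gamma_i\gamma_k$ for all $k\ne i$, these
three formulas are \eqref{D2} and \eqref{D3}. The action is clearly functorial
in $M$, and the theorem is proved. \qed

\section{Remarks on the statement of the main theorem}

\subsection{Relations among Drinfeld's generators}

In \cite{EFM} the theorem is phrased through a list of relations among $W$,
$X_i$ and $\tilde y_i$ (Lemma 3.2 there). These are identities in $\HH$, so
they hold in the representation just constructed. They can also be read off
from our formulas, as follows.

The relations with $W$ say that $\mathfrak S_n$ permutes the $\tilde y_i$ and
that $\gamma_j\tilde y_i\gamma_j=(-1)^{\delta_{ij}}\tilde y_i$. This is clear
from \eqref{ytilde}. For the other three, let
$S^\pm_{ij}=\frac12S_{ij}(1\pm\gamma_i\gamma_j)$. These are the even and odd
parts of $S_{ij}$ under conjugation by either $\gamma_i$ or $\gamma_j$. For
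$i\ne j$, the $\gamma_j$-odd part of \eqref{uZ} is
$[\tilde y_j,Z_i]=[S^-_{ij},Z_i]$. Multiplying by $\gamma_i$ on the right gives
\[
[\tilde y_j,X_i]=\{S^-_{ij},X_i\}
=\tfrac12(X_i+X_j)S_{ij}-\tfrac12(X_i+X_j^{-1})S_{ij}\gamma_i\gamma_j .
\]
Since $\tilde y_i=u_i-u_i^+$ anticommutes with $\gamma_i$, Lemma \ref{left}
and \eqref{even} give
\begin{align*}
[\tilde y_i,X_i]&=\{\tilde y_i,Z_i\}\gamma_i=tX_i-k_2\gamma_i-\{u_i^+,X_i\}\\
&=tX_i-k_2\gamma_i-\frac\kappa2(X_i+X_i^{-1})\gamma_i\\
&\qquad-\frac12\sum_{k\ne i}
\bigl((X_i+X_k)S_{ik}+(X_i+X_k^{-1})S_{ik}\gamma_i\gamma_k\bigr).
\end{align*}
Finally, $[y_1,y_2]=0$ and $\mathfrak S_n$-symmetry give
$[u_i,u_j]=(u_i-u_j)S_{ij}$ for $i\ne j$. The part of this identity that is
odd under both $\gamma_i$ and $\gamma_j$ is
\[
[\tilde y_i,\tilde y_j]=(u_i^+-u_j^+)S^-_{ij}
=\frac\kappa2S_{ij}(\gamma_j-\gamma_i)
+\sum_{k\ne i,j}(S^+_{ik}-S^+_{jk})S^-_{ij}.
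\]
It takes the form given in \cite{EFM} on substituting
\[
S^+_{ik}S^-_{ij}=\tfrac14S_{jk}S_{ik}
(1-\gamma_i\gamma_j+\gamma_j\gamma_k-\gamma_i\gamma_k)
\]
and the same identity with $i$ and $j$ interchanged.

\subsection{The hypothesis for exactness}\label{monodromic}

The term ``$K$-monodromic'' is not defined in \cite{EFM}. We have taken it to
mean that $\kk$ acts locally finitely and semisimply. With local finiteness
alone, the exactness assertion would be false, because $\kk_0$ has a center.

Indeed, let $p=q=1$, so that $\kk_0=\CC J$ and $\chi(J)=2$. Write
$D=\mathcal D^\lambda$, $h=-L_J$, $a=2\mu-n$, and $M_m=D/D(h-a)^m$ for
$m=1,2$. The algebra $D$ is a domain, $h-a$ is not invertible in it, and $D$
is the direct sum of the eigenspaces $D_\ell$ of $\operatorname{ad}h$. For
$d\in D_\ell$ we have
\[
(h-a-\ell)\,d=d\,(h-a).
\]
So $\kk$ acts locally finitely on $M_m$, and the images of the $D_\ell$ are
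the generalized eigenspaces of $h$. If $d\in D_\ell$ represents an eigenvector
of $h$ in $M_2$, then $d(h-a)\in D(h-a)^2$, whence $d\in D(h-a)$. Thus the
surjection $M_2\to M_1$ kills all eigenvectors of $h$.

The components of a vector of $F^\lambda_{n,1,\mu}(M_2)$ along the standard
basis of $V^{\otimes n}$ are eigenvectors of $h$ or zero. Hence the map
$F^\lambda_{n,1,\mu}(M_2)\to F^\lambda_{n,1,\mu}(M_1)$ is zero. But its target
contains the nonzero vector $1\otimes e_1^{\otimes n}$, where $e_1$ is the
first basis vector of $V$.

\end{document}
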